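\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{Deterministic Strategyproof Multi-Facility Location\\ without Anonymity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a deterministic strategyproof (SP) mechanism can place $k$ facilities for $n$ agents, where $2\le k<n$, with a finite approximation ratio for the social cost.
We answer this question for every finite-dimensional normed space that is smooth and strictly convex, including $\ell_p^d$ for all $d\ge1$ and $1<p<\infty$.
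A finite ratio is achievable if and only if the space is a line and $k=2$.
Two cases of the impossibility were previously known only under symmetry assumptions on the mechanism: three or more facilities on the line, due to Fotakis and Tzamos [TEAC 2014], and $\ell_p^d$ with $d\ge3$, due to Lin [2026].
We remove the assumptions in both cases.
We also show that the classification does not extend to arbitrary norms.
In the plane whose unit ball is a regular hexagon, we give a deterministic SP $3$-approximation for two facilities and three agents.
\end{abstract}

\section{Introduction}

In a facility location game, agents report points of a metric space and a mechanism opens $k$ facilities without charging payments.
An agent's cost is her distance to the closest facility, and the social cost is the total over all agents.
The mechanism is strategyproof (SP) if lying never lowers an agent's cost.
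Procaccia and Tennenholtz~\cite{PT} proposed measuring such mechanisms by their worst-case ratio to the optimal social cost.
For one facility, a dictatorship already has a finite ratio in every metric space.
For several facilities, the first question is whether any deterministic SP mechanism has one.

On the line, opening two facilities at the extreme reports gives ratio $n-2$~\cite{PT}.
Lu et al.~\cite{LSWZ} showed that linear growth in $n$ is necessary, and asked whether a bounded ratio is possible with three or more facilities.
Fotakis and Tzamos~\cite{FT} gave a negative answer for anonymous mechanisms.
They also excluded all deterministic SP mechanisms with a finite ratio for two facilities on a star.

Lin~\cite{Lin} recently took up the problem in $\ell_p^d$ with $1<p<\infty$.
That paper proves impossibility for all $2\le k<n$ when $d=2$.
For $d\ge3$, it proves impossibility for mechanisms that treat some pair of agents symmetrically.
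It closes with three questions: whether symmetry is needed when $d\ge3$, whether anonymity is needed on the line, and what happens for $p\in\{1,\infty\}$.

Symmetry is a substantial restriction here.
The two-facility mechanism of Lu et al.\ for the circle, and its adaptation to the line in~\cite{FT}, reserve a facility for one designated agent.
Can unequal treatment of the agents also give a finite ratio with more facilities or in more dimensions?

\subsection{Our Contributions}

Our main result (Theorem~\ref{thm:main}) applies to every smooth, strictly convex space of finite dimension $d\ge1$ and all $2\le k<n$.
It states that a deterministic SP mechanism with a finite ratio exists exactly when $(d,k)=(1,2)$.
This settles the first two questions of~\cite{Lin} and the question of~\cite{LSWZ} on the line.

\begin{itemize}
\item \textbf{Two facilities in every dimension.}
We prove impossibility for all $d\ge2$ with no symmetry assumption (Theorem~\ref{thm:two}).
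The new ingredient is a reversal lemma.
If an agent can pull a facility away from a second agent in some direction, then at suitable profiles she can pull it away from the third agent in nearly the opposite direction.
This forces the set of facilities she can obtain to be star-shaped, and then to be the whole space.

\item \textbf{Three facilities on the line.}
We prove impossibility on the line without anonymity (Theorem~\ref{thm:line}).
We show that every left-to-right order of four agents forces some cluster of three agents to serve its middle member.
The requirements arising from different orders are inconsistent.

\item \textbf{A norm that admits a finite ratio.}
One might expect impossibility in every normed space of dimension at least two.
We disprove this with a deterministic SP $3$-approximation for two facilities and three agents in the hexagonal plane (Theorem~\ref{thm:hex}).
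Some hypothesis on the norm is therefore necessary.
We do not settle the cases $\ell_1^d$ and $\ell_\infty^d$ with $d\ge2$.
\end{itemize}

\subsection{Related Work}

\paragraph{Deterministic Mechanisms.}
For one facility, \cite{Moulin} characterized SP rules on the line, and \cite{GH,JiaAgg,Lin} proved optimality results for the coordinate-wise median in Euclidean spaces.
For several facilities in the Euclidean and Manhattan planes, \cite{Walsh} gave axiomatic impossibility results.
Our proofs use the image sets of~\cite{LSWZ} and the separated instances, thresholds, and hole arguments of~\cite{FT}.
From~\cite{Lin} we take the local analysis of image sets, an argument that fills them along a cone, and the reductions in $n$ and $k$.
We prove the versions we need and indicate their sources where they appear.

\paragraph{Randomized Mechanisms.}
Randomization avoids these impossibilities.
For two facilities, \cite{LSWZ} achieved ratio $4$ in all metric spaces, and \cite{MP} went below $4$ in a class containing the Euclidean spaces.
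On the line, \cite{FTconcave} achieved ratio $n$ for every $k$, and \cite{AMS,JiaGap} achieved constant ratios for $k=3$.

\section{Preliminaries}

Let $X$ be a real normed space of finite dimension $d\ge1$.
A deterministic $k$-facility mechanism $f$ assigns to each profile $\x=(x_1,\ldots,x_n)\in X^n$ a set $f(\x)\subseteq X$ with $1\le|f(\x)|\le k$.
The cost of agent $i$ is $\dist(x_i,f(\x))$.
The mechanism is \emph{strategyproof} if
\[
\dist(x_i,f(\x))\le\dist(x_i,f(z,\x_{-i}))\qquad\text{for all }i,\ \x,\ z.
\]
Write $\SC(\x,Y)=\sum_i\dist(x_i,Y)$, and let $\OPT_k(\x)$ be its minimum over nonempty sets $Y$ of size at most $k$.
We call $f$ a \emph{$\rho$-approximation}, where $1\le\rho<\infty$, if $\SC(\x,f(\x))\le\rho\OPT_k(\x)$ for all $\x$.
It has a \emph{finite ratio} if this holds for some $\rho$.
Agent $i$ is \emph{served} at $\x$ if $x_i\in f(\x)$.

The space is \emph{strictly convex} if its unit sphere contains no nontrivial segment, and \emph{smooth} if the norm is differentiable away from $0$.
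The line and the spaces $\ell_p^d$ with $1<p<\infty$ have both properties.
For $v\ne0$, put $\dir(v)=v/\|v\|$.
In a smooth space, let $J(v)$ be the derivative of the norm at $v\ne0$.
It is a functional of norm one with $\langle J(v),v\rangle=\|v\|$.
The map $J$ is continuous, odd, and invariant under positive scaling.

\begin{lemma}\label{lem:distance}
Let $X$ be smooth, let $S\subseteq X$ be nonempty and closed, and put $x_t=q+tu$ and $h(t)=\dist(x_t,S)$.
\begin{enumerate}
\item[(a)] Suppose $h'(t)$ exists. If $h(t)=0$, then $h'(t)=0$. Otherwise $h'(t)=\langle J(x_t-y),u\rangle$ for every nearest point $y$ of $S$ to $x_t$.
\item[(b)] Let $I\subseteq(0,\infty)$ be an interval. Suppose that each $x_t\notin S$ with $t\in I$ has a nearest point $y\in S$ with $\langle J(x_t-y),y-q\rangle\ge0$. Then $h(t)/t$ is nondecreasing on $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
A zero of $h$ is a minimum.
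At any other $t$, the function $s\mapsto\|x_s-y\|$ is differentiable and touches $h$ from above.
This proves (a).
In (b), at almost every $t\in I$ with $h(t)>0$ we get
\[
th'(t)=h(t)+\langle J(x_t-y),y-q\rangle\ge h(t).
\]
Hence the locally Lipschitz function $h(t)/t$ has nonnegative derivative almost everywhere.
\end{proof}

\section{Common Structural Lemmas}\label{sec:tools}

In this section, $X$ is smooth and strictly convex, $k\ge2$, and $f$ is a deterministic SP $\rho$-approximation for $n=k+1$ agents.
The case $d=1$ is allowed.
Let $\delta(\cdot)$ denote the smallest distance between two entries of a tuple, so that $\OPT_k(\x)\le\delta(\x)$.
The \emph{menu}, or image set~\cite{LSWZ}, of agent $i$ is
\[
S_i(\x_{-i})=\bigcup_{z\in X}f(z,\x_{-i}).
\]
Agents $i,j$ form a \emph{close pair} if every other pair of agents is at distance greater than $\rho\|x_i-x_j\|$.
The following facts are standard~\cite{LSWZ,FT,Lin}, and we often use them without comment.

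\begin{lemma}\label{lem:menus}
Write $S_i=S_i(\x_{-i})$.
\begin{enumerate}
\item[(a)] The menu $S_i$ is closed and contains all other reports. The cost of agent $i$ equals $\dist(x_i,S_i)$ and is at most $\rho\,\delta(\x_{-i})$.
\item[(b)] A facility remains open when any one agent moves her report onto it.
\item[(c)] If $y$ is a nearest point of $S_i$ to $x\ne y$, then it is the only nearest point to each $x'\in(x,y]$. In particular, $y$ is a facility when agent $i$ reports $x'$.
\item[(d)] The members of a close pair have the same unique nearest facility, which we call their common facility.
\end{enumerate}
\end{lemma}
\begin{proof}
SP says exactly that the cost is $\dist(x_i,S_i)$.
An agent reporting a point in the closure of $S_i$ is therefore served, which gives closedness and (b).
Copying another report makes the optimum zero, so that report lies in $S_i$.
The cost is at most $\rho\,\delta(\x)\le\rho\,\delta(\x_{-i})$.

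For (c), let $z\in S_i$ satisfy $\|x'-z\|\le\|x'-y\|$.
Then $\|x-y\|\le\|x-z\|\le\|x-x'\|+\|x'-z\|\le\|x-y\|$.
Equality holds throughout, and strict convexity gives $z=y$.

For (d), assign each agent to any one of her nearest facilities.
Some two agents receive the same facility, and their distance is at most the social cost.
If $i,j$ form a close pair, the social cost is at most $\rho\|x_i-x_j\|$, so these two agents are $i$ and $j$.
This holds for every assignment, which proves (d).
\end{proof}

A \emph{restriction} leaves two agents $i,j$ free and fixes the others at distinct points, which form a set $A$.
Within a restriction, $S_i(q)$ denotes the menu of $i$ when $j$ reports $q$.
Every definition and statement below also applies with $i$ and $j$ exchanged.
Put
\[
r(q)=\frac{\delta(q,A)}{4\rho},
\]
where $\delta(q,A)$ refers to the tuple consisting of $q$ and the fixed reports.
The function $r$ is $\frac14$-Lipschitz and is positive outside $A$.
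If $q\notin A$ and both free agents report within distance $r(q)$ of $q$, they form a close pair.

A \emph{step} of agent $i$ is a pair $(p,q)$ such that
\[
q\in S_i(p)\qquad\text{and}\qquad 0<\|q-p\|\le\min\{r(p),r(q)\}.
\]
The upper bound on the length holds whenever $\|q-p\|\le\frac12\max\{r(p),r(q)\}$.
The direction of the step is $\dir(q-p)$, and $D_i(p)$ is the set of directions of the steps of $i$ that start at $p$.
These are the directions in which $i$ can pull the common facility away from $j$, when $j$ is at $p$.

The next three lemmas adapt parts of~\cite[Lemmas 8--11]{Lin} to our setting.

\begin{lemma}\label{lem:star}
If $z\in S_i(q)$ and $0<\|z-q\|\le r(q)$, then $[q,z]\subseteq S_i(q)$.
In particular, $\dir(z-q)\in D_i(q)$.
\end{lemma}
\begin{proof}
Consider any $b\in(q,z]$ outside $S_i(q)$, and let $y$ be the common facility when $i,j$ report $b,q$.
Then $y$ is a nearest point of $S_i(q)$ to $b$, and $\|y-q\|\le\|b-q\|\le r(q)$.
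Move $j$ to $y+t(q-y)$ with $0<t<1$.
By Lemma~\ref{lem:menus}(c,d), the common facility is still $y$.
Agent $i$ can copy the new report of $j$, so $\|b-y\|\le\|b-y+t(y-q)\|$.
Letting $t\downarrow0$ gives $\langle J(b-y),y-q\rangle\ge0$.
By Lemma~\ref{lem:distance}(b), $\dist(q+t(z-q),S_i(q))/t$ is nondecreasing on $(0,1]$.
It is zero at $t=1$, and hence everywhere.
\end{proof}

A step can be extended backwards until it meets a fixed report.
The corresponding argument in~\cite{Lin} uses an inequality specific to $\ell_p$, which the following proof avoids.

\begin{lemma}[Propagation]\label{lem:propagation}
Let $(p,q)$ be a step of agent $i$ with direction $v$.
Let $x=q-sv$ with $s\ge0$, and suppose that $[x,q]\cap A=\varnothing$.
Then
\begin{equation}\label{eq:compatible}
\langle J(v),w\rangle\ge0\qquad\text{for every }w\in D_j(x),
\end{equation}
and $v\in D_i(x)$ if $s>0$.
In particular, \eqref{eq:compatible} holds for every point $x$ and every $v\in D_i(x)$.
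\end{lemma}
\begin{proof}
Call $x\notin A$ \emph{good} if it satisfies~\eqref{eq:compatible}.

First, if $(x-tv,x)$ is a step of $i$ with $t>0$, then $x$ is good.
Indeed, when $i,j$ report $x,x-tv$, the common facility is $x$.
So $x$ is a nearest point of $S_j(x)$ to $x-tv$.
For $w\in D_j(x)$ and small $\varepsilon>0$, Lemma~\ref{lem:star} gives $x+\varepsilon w\in S_j(x)$.
Thus $\|tv+\varepsilon w\|\ge t$, and differentiation gives~\eqref{eq:compatible}.

Conversely, if $x$ is good, then $(x-tv,x)$ is a step of $i$ for all $0<t\le r(x)/2$.
To see this, let $y$ be the common facility when $i,j$ report $x,x-tv$.
It is within distance $t$ of both reports.
If $y\ne x$, then $(x,y)$ is a step of $j$, so $\langle J(v),y-x+tv\rangle\ge t$.
By strict convexity, $tv$ is the only vector of norm at most $t$ on which $J(v)$ reaches $t$.
Hence $y=x$, as required.

Let $x$ be good and take $t=r(x)/2$.
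By the second claim and Lemma~\ref{lem:star}, $(x-tv,x')$ is a step for each $x'\in(x-tv,x]$.
By the first claim, all these points $x'$ are good.
The point $q$ is good, and $r$ has a positive lower bound on the segment in the statement.
Finitely many repetitions show that the whole segment is good.
If $s>0$, the second claim at $x+\varepsilon v$ then gives $v\in D_i(x)$.
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $c\in X$, let $y\notin A$ be a nearest point of $S_i(c)$ to $x\ne y$, and put $v=\dir(y-x)$.
Then $(y-\varepsilon v,y)$ is a step of agent $j$ for all small $\varepsilon>0$.
Moreover, $v\in D_j(p)$ for $p\in[x,y)$, and $\langle J(v),w\rangle\ge0$ for $p\in[x,y]$ and $w\in D_i(p)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:menus}(c), $y$ is a facility when $i,j$ report $y-\varepsilon v,c$.
Thus $y\in S_j(y-\varepsilon v)$, which gives the step.
The segment $[x,y)$ misses $S_i(c)$, and $A\subseteq S_i(c)$.
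The other assertions therefore follow from Lemma~\ref{lem:propagation}.
\end{proof}

The last lemma of this section turns local directions into information about menus at long range.

\begin{lemma}[Monotonicity]\label{lem:monotone}
Let $p\ne q$ and $v=\dir(q-p)$.
Suppose that $v\in D_i(x)$ for all $x\in[p,q)$ and that $[p,q]$ has distance $\Delta>0$ from $A$.
For every $c\in X$ with $\dist(p,S_i(c))<\Delta$,
\[
\dist(q,S_i(c))\le\dist(p,S_i(c)).
\]
In particular, $q\in S_i(p)$.
\end{lemma}
\begin{proof}
Put $h=\dist(\cdot,S_i(c))$.
If $x\in[p,q)$ and $0<h(x)<\Delta$, then a nearest menu point $y$ lies outside $A$.
Lemma~\ref{lem:transfer} gives $\langle J(x-y),v\rangle\le0$.
By Lemma~\ref{lem:distance}(a), $h$ is nonincreasing on every initial part of the segment on which $h<\Delta$.
So $h$ never reaches $\Delta$, and $h(q)\le h(p)$.
For the last assertion, take $c=p$.
\end{proof}

\section{Two-Facility Location}

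We now consider two facilities and three agents.
We first prove impossibility for smooth, strictly convex norms, and then give a mechanism for the hexagonal norm.

\subsection{Lower Bounds in Every Dimension}

\begin{theorem}\label{thm:two}
Let $X$ be smooth and strictly convex, with $d\ge2$.
No deterministic SP mechanism for three agents and two facilities in $X$ has a finite ratio.
\end{theorem}

Suppose that $f$ is an SP $\rho$-approximation.
Throughout this subsection, $i,j,l$ is an arbitrary labeling of the agents.
The superscript $l,a$ refers to the restriction fixing agent $l$ at $a$, in which $r(q)=\|q-a\|/(4\rho)$.
Each menu belongs to two restrictions:
\[
S_i^{l,a}(c)=S_i^{j,c}(a).
\]
We will use this identity to show that every menu is star-shaped about the other reports.
All points are within bounded distance of a menu, so it must then be the whole space.
We begin with the reversal lemma.

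\begin{lemma}[Reversal]\label{lem:reversal}
Suppose that $v\in D_l^{i,b}(q)$.
For every $a\in X$ and $\varepsilon>0$, there are points $c$ of arbitrarily large norm such that $D_l^{j,c}(a)$ contains a direction $u$ with $\|u+v\|<\varepsilon$.
\end{lemma}
\begin{proof}
We start in the restriction fixing $i$ at $b$.
We first arrange that the ray $\{q-tv:t\ge0\}$ misses $b$, by changing $q$ and making an arbitrarily small change to $v$.

Suppose that $q=b+sv$ with $s>0$.
Put $p=b+\frac s2v$ and $z=p+\tau v$, where $\tau=r(p)/4$.
Lemma~\ref{lem:propagation} gives $v\in D_l(x)$ for all $x\in[p,z]$.
Let $L$ be a line through $b$ that misses $p$, and let $p'$ be its nearest point to $p$.
Since $d\ge2$, we can make $\eta=\|p-p'\|>0$ as small as we wish.
As $p'\in S_l(p')$, Lemma~\ref{lem:monotone} yields $z'\in S_l(p')$ with $\|z'-z\|\le\eta$.
For small $\eta$, the pair $(p',z')$ is a step of $l$ with direction close to $v$.
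Moreover,
\[
\dist(z,L)=(1+2\tau/s)\eta>\eta,
\]
so $z'\notin L$.
The line through $p'$ and $z'$ therefore meets $L$ only at $p'\ne b$, and it misses $b$.
We replace $q,v$ by $p',\dir(z'-p')$.

Now write $q_t=q-tv$.
Lemmas~\ref{lem:propagation} and~\ref{lem:monotone} give
\[
q_s\in S_l^{i,b}(q_t)=S_l^{j,q_t}(b)\qquad(0<s<t).
\]
Fix $s$ so large that $q_s\ne b$ and that every $z$ with $\|z-q_s\|\le\|a-b\|$ satisfies $z\ne a$ and $\|\dir(z-a)+v\|<\varepsilon$.
Pass to the restriction fixing $j$ at $c=q_t$.
As $t\to\infty$, its function $r$ tends to infinity uniformly on bounded sets.
For all large $t$, the pair $(b,q_s)$ is thus a step of $l$.
Apply Lemmas~\ref{lem:propagation} and~\ref{lem:monotone} to this step and to the menu $S_l^{j,c}(a)$, which contains $a$.
We obtain a point $z$ of this menu with $\|z-q_s\|\le\|a-b\|$.
Then $(a,z)$ is a step of $l$, and we take $u=\dir(z-a)$.
\end{proof}

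Lemma~\ref{lem:transfer} does not apply when the nearest point is a fixed report.
The next lemma shows that a small perturbation always avoids this case.
The first part of its proof is the cone-filling argument of~\cite[Lemma 11]{Lin}.

\begin{lemma}\label{lem:thin}
For $c\ne a$, let $V$ be the set of points $x$ such that $c$ is a nearest point of $S_i^{l,a}(c)$ to $x$.
Then $V$ is closed and has empty interior.
\end{lemma}
\begin{proof}
Closedness is clear.
Suppose that $V$ has an interior point.
We first deduce that
\begin{equation}\label{eq:served}
\text{agent $j$ is served whenever agent $l$ reports $a$.}
\end{equation}

Work in the restriction fixing $l$ at $a$.
Choose an open ball $U\subseteq V$ disjoint from the line through $a$ and $c$.
The open cone $\Gamma=\{c+t(x-c):x\in U,\ t>0\}$ also misses this line.
By Lemmas~\ref{lem:transfer} and~\ref{lem:propagation},
\[
\dir(c-y)\in D_j(y)\qquad(y\in\Gamma).
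\]
Fix any report $b$ of agent $i$ and any $x\in U$.
Put $x_t=c+t(x-c)$ and $h(t)=\dist(x_t,S_j(b))$.
We have $h\le\rho\|a-b\|$, so for large $t$ each nearest point $y$ of $S_j(b)$ to $x_t$ lies in $\Gamma$.
If $y\ne x_t$, Lemma~\ref{lem:transfer} gives $\langle J(y-x_t),c-y\rangle\ge0$.
By Lemma~\ref{lem:distance}(b), $h(t)/t$ is eventually nondecreasing.
It tends to zero, so $h(t)=0$ for all large $t$.
Lemma~\ref{lem:monotone}, applied towards $c$, gives $h(t)=0$ for all $t\ge0$.
Thus $\Gamma\cup\{c\}\subseteq S_j(b)$ for every $b$.

In particular, if $j$ reports $c$ and $b$ is near $c$, the common facility is $c$.
So $V$ contains a neighborhood of $c$.
We can now choose $U$ so that $\Gamma$ contains any prescribed point off the line through $a$ and $c$.
Since menus are closed, $S_j(b)=X$ for every $b$.
This proves~\eqref{eq:served}.

Next take any $b\ne a$.
By~\eqref{eq:served}, $D_j^{i,b}(a)$ is the whole unit sphere, so~\eqref{eq:compatible} forces $D_l^{i,b}(a)=\varnothing$.
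Hence $a$ is isolated in $S_l^{i,b}(a)$, and it is the nearest point of this menu to all points near $a$.
The proof of~\eqref{eq:served}, with $i$ and $l$ exchanged, shows that $j$ is served whenever $i$ reports $b$.
Exchanging the roles once more, $j$ is served whenever $l$ reports a point other than $b$.
Since $b\ne a$ was arbitrary, $j$ is served at every profile.
By~\eqref{eq:compatible}, neither $i$ nor $l$ has a step in any restriction in which $j$ is free.

Finally, fix $j$ and let $i,l$ report distinct points $p,p'$ with $\|p-p'\|\le r(p)/2$.
Let $y$ be their common facility.
If $y\ne p$, then $(p,y)$ is a step of $l$, and otherwise $(p',y)$ is a step of $i$.
By Lemma~\ref{lem:reversal}, the same agent has a step in a restriction in which $j$ is free.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:inward}
Let $a\ne b$, and let $y\notin\{a,b\}$ be a nearest point of $S=S_j^{l,a}(b)=S_j^{i,b}(a)$ to $x\ne y$.
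Then $\langle J(x-y),y-a\rangle\ge0$.
\end{lemma}
\begin{proof}
Put $v=\dir(y-x)$ and suppose that $\langle J(v),y-a\rangle>0$.
Choose $p\in(x,y)$ with
\[
\kappa=\langle J(v),p-a\rangle>0.
\]
In the restriction fixing $i$ at $b$, Lemma~\ref{lem:transfer} gives $v\in D_l^{i,b}(p)$.
By Lemma~\ref{lem:reversal} and continuity of $J$, there are $c$ and $u\in D_l^{j,c}(a)$ such that
\begin{equation}\label{eq:choice}
2\|p-a\|\le\frac{\|a-c\|}{4\rho},
\qquad
2\|p-a\|\,\|J(u)+J(v)\|_*<\kappa,
\end{equation}
where $\|\cdot\|_*$ is the dual norm.

Now use the restriction fixing $l$ at $a$, and put $T=S_i^{l,a}(c)=S_i^{j,c}(a)$.
Lemma~\ref{lem:thin}, applied to $S_i^{j,c}(a)$, gives points $p_\nu\to p$ that have nearest points $z_\nu\ne a$ in $T$.
Let $y_\nu$ be a nearest point of $S$ to $p_\nu$.
Since $y$ is the only nearest point of $S$ to $p$, we have $y_\nu\to y$.
For large $\nu$, it follows that $y_\nu\notin\{a,p_\nu\}$.
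Lemma~\ref{lem:transfer} then gives $v_\nu=\dir(y_\nu-p_\nu)\in D_i^{l,a}(p_\nu)$.
It also gives $\dir(z_\nu-p_\nu)\in D_j^{l,a}(p_\nu)$ unless $z_\nu=p_\nu$.
In either case, \eqref{eq:compatible} yields $\langle J(v_\nu),z_\nu-p_\nu\rangle\ge0$.
A subsequence of $(z_\nu)$ converges to a nearest point $z$ of $T$ to $p$, and $\langle J(v),z-p\rangle\ge0$.
Since $a\in T$, we conclude that
\[
\langle J(v),z-a\rangle\ge\kappa,\qquad 0<\|z-a\|\le2\|p-a\|.
\]

Finally, use the restriction fixing $j$ at $c$.
The first inequality in~\eqref{eq:choice} and Lemma~\ref{lem:star} give $\dir(z-a)\in D_i^{j,c}(a)$.
Since $u\in D_l^{j,c}(a)$, \eqref{eq:compatible} and the second inequality in~\eqref{eq:choice} give
\[
0\le\langle J(u),z-a\rangle\le-\kappa+2\|p-a\|\,\|J(u)+J(v)\|_*<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $a\ne b$ and put $S=S_j^{l,a}(b)=S_j^{i,b}(a)$.
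By Lemma~\ref{lem:thin}, the points that have $a$ or $b$ as a nearest point in $S$ form a nowhere dense set.
Approximate any $x\notin S$ by points outside this set, apply Lemma~\ref{lem:inward}, and pass to a convergent subsequence of nearest points.
This shows that $x$ has a nearest point $y\in S$ with $\langle J(x-y),y-a\rangle\ge0$.

By Lemma~\ref{lem:distance}(b), $\dist(a+tu,S)/t$ is nondecreasing on $(0,\infty)$ for every $u$.
It is at most $\rho\|a-b\|/t$, so it vanishes identically.
Hence $S=X$.
The labeling was arbitrary, so all three agents are served whenever their reports are distinct.
Two facilities cannot do this.
\end{proof}

\subsection{A Constant Approximation in the Hexagonal Plane}

The \emph{hexagonal plane} is $\R^2$ with the norm
\[
\|(s,t)\|=\max\{|s|,|t|,|s+t|\}.
\]
After a linear change of coordinates, its unit ball is a regular hexagon.

\begin{theorem}\label{thm:hex}
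In the hexagonal plane, there is a deterministic SP $3$-approximation for three agents and two facilities.
\end{theorem}

As in the dictatorial mechanisms of~\cite{LSWZ,FT}, we serve one designated agent and place the second facility at least as far from her as the other reports.
In the hexagonal plane, an agent inside a sphere typically has a whole segment of nearest points on it.
This lets one of the other two agents choose among the best points of the other.

The cones over the six sides of the unit ball are called \emph{sectors}.
One of them is the nonnegative quadrant, and the isometry $(s,t)\mapsto(-t,s+t)$ permutes them cyclically.
For each $c$, fix a sector $Q_c$ containing $c$, and put $K(c)=c+Q_c$.
The norm is linear on each sector, so
\begin{equation}\label{eq:outward}
\|y-c\|=\|y\|-\|c\|\qquad(y\in K(c)).
\end{equation}

\begin{lemma}\label{lem:hex}
For all $b,c$, there is a point $g=g(b,c)\in K(c)$ such that
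\[
\|g\|=\max\{\|b\|,\|c\|\},
\qquad
\min\{\|b\|,\|b-g\|\}\le\dist(b,K(c)).
\]
\end{lemma}
\begin{proof}
We may assume that $Q_c$ is the nonnegative quadrant.
Put $\varphi(z)=\max\{z_1,z_2,z_1+z_2\}$.
This function is nondecreasing in each coordinate, and $\varphi(z)\le\|z\|$ with equality when $z_1+z_2\ge0$.
Hence $\dist(b,K(c))\ge\varphi(c-b)$.

If $\|b\|\le\|c\|$, then $b_1+b_2\le c_1+c_2$.
So $\varphi(c-b)=\|c-b\|$, and $g=c$ works.

Now let $R=\|b\|>\|c\|$.
If $b\in K(c)$, take $g=b$.
If $b_1+b_2\le0$, then $\varphi(c-b)\ge\varphi(-b)=\|b\|$, and any point of $K(c)$ of norm $R$ works.
In the remaining case, $b_1+b_2>0$ and, after exchanging coordinates if necessary, $b_1<c_1$.
Take $g=(c_1,R-c_1)$, which lies in $K(c)$ and has norm $R$.
Since $R=\varphi(b)$ and $b_1<c_1<R$, either $R=b_1+b_2$, or $R=b_2$ and $b_1\le0$.
In the first case $g-b=(c_1-b_1)(1,-1)$, and in the second $g-b=(c_1-b_1,-c_1)$.
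In both cases, $\|g-b\|=c_1-b_1\le\varphi(c-b)$.
\end{proof}

The mechanism opens one facility at $x_3$.
Take this point as the origin, and write $b=x_1$ and $c=x_2$.
Fix a choice of $g(b,c)$ from Lemma~\ref{lem:hex}, and for $b\ne0$ put $b^*=\max\{\|b\|,4\|c\|\}\dir(b)$.
The second facility is
\[
y(b,c)=\begin{cases}
b^*,&\text{if }\|b\|>2\|c\|\text{ and }\|b-b^*\|<\|b-g(b,c)\|,\\
g(b,c),&\text{otherwise.}
\end{cases}
\]

\begin{proof}[Proof of Theorem~\ref{thm:hex}]
Agent $3$ always has cost zero.
For each other agent, we give a set that contains all facilities and does not depend on her report.
We then show that her truthful cost is her distance to this set, which proves SP.
Write $t_+=\max\{t,0\}$.

For agent $1$, take $M_1=\{0\}\cup K(c)\cup F$, where $F=\{z:\|z\|\ge4\|c\|\}$.
Her cost is at most $\min\{\|b\|,\|b-g(b,c)\|\}$, which is at most $\dist(b,\{0\}\cup K(c))$ by Lemma~\ref{lem:hex}.
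Also, $\dist(b,F)=(4\|c\|-\|b\|)_+$.
If $\|b\|\le2\|c\|$, this is at least $\|b\|$.
Otherwise it equals $\|b-b^*\|\ge\|b-y(b,c)\|$.
So her cost is $\dist(b,M_1)$.

For agent $2$, take $M_2=\{0\}\cup\{z:\|z\|\ge\|b\|\}$.
Then
\[
\dist(c,M_2)=\min\{\|c\|,(\|b\|-\|c\|)_+\}.
\]
If $y(b,c)=g(b,c)$, this is her cost by~\eqref{eq:outward}.
Otherwise $\|b\|>2\|c\|$, and the facility at $0$ attains the minimum.

In any solution, two agents share a nearest facility.
Hence $\OPT_2\ge\delta$, where $\delta=\min\{\|b\|,\|c\|,\|b-c\|\}$.
The displayed formula shows that agent $2$ pays at most $\delta$.
Since $c\in K(c)$, agent $1$ pays at most
\[
\min\{\|b\|,\|b-c\|,(4\|c\|-\|b\|)_+\}\le\min\{\|b\|,\|b-c\|,2\|c\|\}\le2\delta.
\]
The social cost is therefore at most $3\OPT_2$.
\end{proof}

\section{Three-Facility Location on the Line}

\begin{theorem}\label{thm:line}
No deterministic SP mechanism for four agents and three facilities on the line has a finite ratio.
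\end{theorem}

Suppose that $f$ is an SP $\rho$-approximation, so that Section~\ref{sec:tools} applies with $X=\R$ and $k=3$.
A \emph{hole} of a menu is a component of its complement.
By Lemma~\ref{lem:menus}(a), every hole of $S_i(\x_{-i})$ has length at most $2\rho\,\delta(\x_{-i})$.
We first describe adjacent agents by a threshold, as Fotakis and Tzamos~\cite{FT} do for two facilities.
We then compare the thresholds of the two middle agents across all orders.

\begin{lemma}\label{lem:threshold}
Consider a restriction with free agents $i,j$ and a component $I$ of $\R\setminus A$.
There is $\alpha\in[\inf I,\sup I]$, called the threshold of the ordered pair $(i,j)$ on $I$, with the following properties.
\begin{enumerate}
\item[(a)] For $x_i<x_j$ in $I$, agent $j$ is served if $x_j\le\alpha$, and agent $i$ is served if $x_i\ge\alpha$.
\item[(b)] If $x_i<x_j$ in $I$ form a close pair, their common facility is the median of $x_i,\alpha,x_j$.
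\item[(c)] If $y\in I$ is the right endpoint of a hole of some menu $S_i(c)$, then $y\le\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P=\{x\in I:1\in D_j(x)\}$ and $Q=\{x\in I:-1\in D_i(x)\}$.
By Lemma~\ref{lem:propagation}, $P$ is an open initial interval of $I$, $Q$ is an open final interval, and they are disjoint.
If $0<x_j-x_i\le r(x_i)/2$, the common facility is within $x_j-x_i$ of both agents, so it lies in $[x_i,x_j]$.
It follows that $x_i\in P$ or $x_j\in Q$.
The interval $I\setminus(P\cup Q)$ thus has at most one point.
Choose $\alpha$ with $P=I\cap(-\infty,\alpha)$ and $Q=I\cap(\alpha,\infty)$.

Part (a) follows from Lemma~\ref{lem:monotone}, and it gives (b) unless $x_i<\alpha<x_j$.
In that case, Lemma~\ref{lem:monotone} gives $\alpha\in S_j(x_i)\cap S_i(x_j)$.
The common facility is then within $\alpha-x_i$ of $x_i$ and within $x_j-\alpha$ of $x_j$, so it equals $\alpha$.
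In (c), Lemma~\ref{lem:transfer} shows that the points just below $y$ belong to $P$.
\end{proof}

We write $ijlm$ for the order $x_i<x_j<x_l<x_m$.
Let $\mathcal L$ be the set of orders $ijlm$ for which there is $p<1$ such that
\[
\text{agent $j$ is served whenever }x_i<x_j<x_l<x_m=1\text{ and }x_l>p.
\]
Symmetrically, let $\mathcal R$ be the set of orders $ijlm$ for which there is $p>0$ such that
\[
\text{agent $l$ is served whenever }0=x_i<x_j<x_l<x_m\text{ and }x_j<p.
\]
Conjugating $f$ by the reflection $x\mapsto1-x$ turns each statement about $\mathcal L$ into one about $\mathcal R$.
Put $\gamma=1/(10\rho)$.
The next lemma shows that a single low threshold is enough to place an order in $\mathcal L$.

\begin{lemma}\label{lem:low}
Fix agent $m$ at $1$.
For $x<1$, let $\beta(x)$ be the threshold of $(j,l)$ on $(x,1)$ when agent $i$ is fixed at $x$.
If
\begin{equation}\label{eq:low}
\beta(x)\le x+\gamma^2(1-x)
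\end{equation}
for some $x<1$, then $ijlm\in\mathcal L$.
\end{lemma}
\begin{proof}
For $q<1$, let $\alpha(q)$ be the threshold of $(i,j)$ on $(-\infty,q)$ when agent $l$ is fixed at $q$.
Put $T=\{q<1:\alpha(q)=q\}$.
If $q\in T$, agent $j$ is served whenever $x_i<x_j<x_l=q$.
So it suffices to show that $T$ contains an interval $(p,1)$.
We claim that~\eqref{eq:low} implies
\begin{equation}\label{eq:interval}
\bigl[x+\tfrac\gamma2(1-x),\ x+\gamma(1-x)\bigr]\subseteq T.
\end{equation}

To prove the claim, rescale the line about $1$ so that $x=0$, and let $q\in[\gamma/2,\gamma]$.
At $(x_i,x_j,x_l)=(0,\gamma^2,q)$, agent $j$ is served because $\beta(0)\le\gamma^2$.
Here $i,j$ form a close pair, since $\rho\gamma^2=\gamma/10<\min\{q-\gamma^2,1-q\}$.
Lemma~\ref{lem:threshold}(b) gives $\alpha:=\alpha(q)\ge\gamma^2$.

Suppose that $\alpha<q$.
For all small $s,t>0$, there is a facility at $\alpha$ when $(x_i,x_j,x_l)=(\alpha-s,\alpha+t,q)$.
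Moving $l$ onto this facility shows that she is served at
\[
(x_i,x_l,x_j)=(\alpha-s,\alpha,\alpha+t).
\]
When $s$ is much smaller than $t$, agents $i,l$ form a close pair.
So, with $j$ fixed at $\alpha+t$, the threshold of $(i,l)$ on $(-\infty,\alpha+t)$ is at least $\alpha$.
By Lemma~\ref{lem:threshold}(a), $l$ is also served at $(x_i,x_l,x_j)=(0,\alpha,\alpha+t)$.
For small $t$, agents $l,j$ form a close pair in this profile, with common facility $\alpha$.
Therefore the menu of $j$, when $i,l,m$ report $0,\alpha,1$, has a hole $(\alpha,y)$.
Its length is at most $2\rho\alpha\le1/5$, so $y<1$.
Lemma~\ref{lem:threshold}(c) for the pair $(j,l)$ on $(0,1)$ gives $y\le\beta(0)\le\gamma^2\le\alpha$.
This contradiction proves~\eqref{eq:interval}.

In particular, $T$ is nonempty.
Let $q\in T$ and $x<q$.
Agent $j$ is served when $i,l$ report $x,q$ and $j$ reports just below $q$, so $\beta(x)<q$ by Lemma~\ref{lem:threshold}(b).
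Thus~\eqref{eq:low} holds for all $x<q$ sufficiently near $q$.
Letting $x\uparrow q$ in~\eqref{eq:interval} shows that the set $1-T$ is closed under multiplication by numbers in $(1-\gamma,1-\gamma/2)$.
It is therefore closed under multiplication by numbers in $\bigl((1-\gamma)^\nu,(1-\gamma/2)^\nu\bigr)$ for each integer $\nu\ge1$.
Consecutive intervals of this form overlap once $\nu$ is large.
Hence $1-T$ contains all sufficiently small positive numbers.
\end{proof}

\begin{lemma}\label{lem:unique}
Two orders in $\mathcal L$ with the same last agent have the same second agent.
Two orders in $\mathcal R$ with the same first agent have the same third agent.
\end{lemma}
\begin{proof}
By reflection, it is enough to prove the first statement.
Let $ijlm\in\mathcal L$, with $p$ as in the definition.
We must exclude $jilm$, $lijm$, $iljm$, and $jlim$.
Keep $m$ at $1$, take any $q\in(p,1)$, and choose $t>0$ with $q+2\rho t<1$.

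First put $j,l$ at $q,q+t$.
If $i$ reports just below $q$, then $j$ is served and their common facility is $q$.
So the menu of $i$ has a bounded hole $(y,q)$.
Let $i$ report just above $y$, which opens a facility at $y$.
Move either $j$ or $l$ onto it.
The moved agent and $i$ form a close pair with common facility $y$, so $i$ is not served.
The two profiles have orders $jilm$ and $lijm$.

Next put $i,j$ at $q-t,q$.
In the same way, the menu of $l$ has a hole $(q,y')$, and $y'\le q+2\rho t<1$.
Let $l$ report just below $y'$, and move either $j$ or $i$ onto the facility at $y'$.
Then $l$ is not served, and the two profiles have orders $iljm$ and $jlim$.

In all four profiles, the second agent is not served and the third report is at least $q$.
Since $q$ can be arbitrarily near $1$, none of the four orders is in $\mathcal L$.
\end{proof}

\begin{lemma}\label{lem:cases}
For every order $ijlm$, at least one of the following holds:
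\[
ijlm\in\mathcal L;\qquad ijlm\in\mathcal R;\qquad jilm\in\mathcal L\ \text{ and }\ ijml\in\mathcal R.
\]
\end{lemma}
\begin{proof}
Fix $i,m$ at $0,1$, and let $\alpha$ be the threshold of $(j,l)$ on $(0,1)$.
If $\alpha=0$, Lemma~\ref{lem:low} gives the first alternative.
If $\alpha=1$, its mirror image gives the second.

Otherwise, for all small $s,t>0$, there is a facility at $\alpha$ when $j,l$ report $\alpha-s,\alpha+t$.
Move $i$ onto it, and take $t$ much smaller than $s$.
Then $i,l$ form a close pair in which $i$ is served.
So, with $j$ fixed at $\alpha-s$, the threshold of $(i,l)$ on $(\alpha-s,1)$ is at most $\alpha$.
For $s\le\gamma^2(1-\alpha)$, this is condition~\eqref{eq:low} for the order $jilm$.
Hence $jilm\in\mathcal L$.
Moving $m$ onto $\alpha$ instead gives $ijml\in\mathcal R$ by reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By Lemma~\ref{lem:unique}, for each agent $m$ we can choose an agent $\lambda(m)\ne m$ who is second in every order of $\mathcal L$ ending with $m$.
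Similarly, choose $\mu(i)\ne i$ who is third in every order of $\mathcal R$ beginning with $i$.

Fix $i\ne m$, and let $j,l$ be the other agents.
Suppose that $(\lambda(m),\mu(i))\ne(i,m)$.
Lemma~\ref{lem:cases} for $ijlm$ gives $\lambda(m)=j$ or $\mu(i)=l$.
For $iljm$, it gives $\lambda(m)=l$ or $\mu(i)=j$.
Together these force $\lambda(m)=\mu(i)$.
Thus, for all $i\ne m$,
\begin{equation}\label{eq:labels}
(\lambda(m),\mu(i))=(i,m)
\qquad\text{or}\qquad
\lambda(m)=\mu(i)\notin\{i,m\}.
\end{equation}
Relabel the agents so that $\lambda(4)=1$.
Applying~\eqref{eq:labels} to $(i,m)=(1,4)$ and $(2,4)$ gives $\mu(1)=4$ and $\mu(2)=1$.
Applying it to $(1,3)$ gives $\lambda(3)=4$.
Then $(\lambda(3),\mu(2))=(4,1)$ violates~\eqref{eq:labels} for $(i,m)=(2,3)$.
\end{proof}

\section{Extension to More Agents and Facilities}

Theorems~\ref{thm:two} and~\ref{thm:line} treat the smallest instances.
We reach all other cases through the grouping of agents from~\cite{LSWZ} and the distant-agent reduction of~\cite[Lemma 14]{Lin}.
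That reduction is stated with two remaining facilities.
We also need three, so we include a proof.

\begin{lemma}\label{lem:reduction}
Let $2\le k'\le k<n$.
If $X$ admits a deterministic SP mechanism with a finite ratio for $n$ agents and $k$ facilities, then it admits one for $k'+1$ agents and $k'$ facilities.
\end{lemma}
\begin{proof}
First let $n-k$ agents submit one common report, which gives a rule for $k+1$ agents.
If this report changes from $a$ to $a'$, change its copies one at a time.
By SP, the distance from $a$ to the facilities never decreases, so the new rule is SP.
Replication multiplies the optimum by at most $n-k$, so the ratio stays finite.

It remains to turn an SP $\rho$-approximation $f$ for $k+1$ agents and $k\ge3$ facilities into one for $k$ agents and $k-1$ facilities, and to iterate.
Fix a unit vector $e$ and a nonprincipal ultrafilter $\mathcal U$ on the positive integers.
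For $\x\in X^k$ and a positive integer $R$, the social cost of $f$ at $(\x,Re)$ is at most $C=\rho\OPT_{k-1}(\x)$.
List $f(\x,Re)$ as a $k$-tuple, with repetitions if needed.
Take the $\mathcal U$-limit of each entry in the compact space $X\cup\{\infty\}$, and let $f'(\x)$ be the set of finite limits.

For every $R$, some entry is within distance $C$ of $x_1$, and some entry is within distance $C$ of $Re$.
So at least one limit is finite and at least one is infinite, which gives $1\le|f'(\x)|\le k-1$.
For all $z$ and $\x$,
\[
\dist(z,f'(\x))=\lim_{\mathcal U}\dist(z,f(\x,Re)).
\]
The SP inequalities and the cost bound $C$ therefore pass to $f'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth, strictly convex normed space of finite dimension $d\ge1$, such as $\ell_p^d$ with $1<p<\infty$, and let $2\le k<n$.
There is a deterministic SP mechanism with a finite ratio for $n$ agents and $k$ facilities in $X$ if and only if $d=1$ and $k=2$.
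\end{theorem}
\begin{proof}
For $d=1$ and $k=2$, opening facilities at the leftmost and rightmost reports is SP and has ratio $n-2$~\cite{PT}.
For $d\ge2$, combine Lemma~\ref{lem:reduction} for $k'=2$ with Theorem~\ref{thm:two}.
For $d=1$ and $k\ge3$, combine Lemma~\ref{lem:reduction} for $k'=3$ with Theorem~\ref{thm:line}.
\end{proof}

\section{Conclusion}

In smooth, strictly convex spaces of finite dimension, treating agents unequally does not enlarge the set of problems that deterministic SP mechanisms can approximate.
Among all $2\le k<n$, only two facilities on a line admit a finite ratio.
The hexagonal plane shows that this statement depends on the norm and not only on the dimension.

The spaces $\ell_1^d$ and $\ell_\infty^d$ with $d\ge2$ remain open.
The map $(s,t)\mapsto(s,t,s+t)$ embeds the hexagonal plane isometrically in $\ell_\infty^3$ and, after scaling by $\frac12$, in $\ell_1^3$.
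An impossibility proof for three agents in these spaces must therefore use a property that does not pass to all two-dimensional subspaces.
Which normed spaces admit a finite ratio for two facilities and three agents?
Does the hexagonal plane admit one for four or more agents?
Does any normed space admit one when $3\le k<n$?

\begin{thebibliography}{99}

\bibitem{AMS}
H.~Aziz, S.~Mackenzie, and M.~Suzuki.
Anchoring for truthfulness: The Random-Anchor Volume mechanism for multi-facility location.
arXiv:2608.16550, 2026.

\bibitem{FT}
D.~Fotakis and C.~Tzamos.
On the power of deterministic mechanisms for facility location games.
\emph{ACM Transactions on Economics and Computation}, 2(4), 2014. arXiv:1207.0935.

\bibitem{FTconcave}
D.~Fotakis and C.~Tzamos.
Strategyproof facility location for concave cost functions.
\emph{Algorithmica}, 76, 2016.

\bibitem{GH}
S.~Goel and W.~Hann-Caruthers.
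Optimality of the coordinate-wise median mechanism for strategyproof facility location in two dimensions.
\emph{Social Choice and Welfare}, 61, 2023.

\bibitem{JiaGap}
J.~Jia.
Product gap mechanisms for multi-facility location.
arXiv:2608.19633, 2026.

\bibitem{JiaAgg}
J.~Jia.
Strategyproof aggregation in Euclidean spaces: Rigidity and median optimality.
arXiv:2609.19394, 2026.

\bibitem{Lin}
J.~Lin.
Optimality and impossibility in multidimensional strategyproof facility location.
arXiv preprint, October 2026.

\bibitem{LSWZ}
P.~Lu, X.~Sun, Y.~Wang, and Z.~A. Zhu.
Asymptotically optimal strategy-proof mechanisms for two-facility games.
In \emph{Proceedings of the 11th ACM Conference on Electronic Commerce}, 2010.

\bibitem{MP}
M.~Ma and B.~Peng.
Breaking the 4-approximation barrier in strategyproof two-facility location.
arXiv:2608.09061, 2026.

\bibitem{Moulin}
H.~Moulin.
On strategy-proofness and single peakedness.
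\emph{Public Choice}, 35(4), 1980.

\bibitem{PT}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation}, 1(4), 2013.

\bibitem{Walsh}
T.~Walsh.
Strategy proof mechanisms for facility location in Euclidean and Manhattan space.
arXiv:2009.07983, 2020.

\end{thebibliography}

\end{document}
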